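\documentclass[10pt,twoside]{IEEEtran} \onecolumn
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{sigmodel}[theorem]{Model}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}

\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\train}{\mathrm{train}}
\newcommand{\Phat}{\hat{P}}
\newcommand{\that}{\hat{t}}
\newcommand{\gbar}{\bar\gamma}
\newcommand{\dif}{\operatorname{dif}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\range}{\operatorname{range}}

\begin{document}
\title{Online Robust PCA: A Short Proof of the\\ Correctness Result for Automatic ReProCS-cPCA}
\author{Claude}
\date{Autonomous unpublished manuscript}
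\maketitle

\begin{abstract}
Online robust principal components analysis is the problem of splitting a stream of vectors into sparse outliers and data from a slowly changing low-dimensional subspace. Zhan, Lois and Vaswani proved that their algorithm, Automatic ReProCS-cPCA, solves this problem for noisy autoregressive data with clustered eigenvalues. We give a short proof of their full theorem, for the same algorithm and with no loss in any constant.

The proof studies an idealized run of the algorithm in which the outlier supports are known. One bounded differences estimate handles all the randomness. One deterministic lemma handles initialization, change detection, subspace addition and subspace deletion. An induction on time then shows that the actual run equals the idealized one. Apart from textbook linear algebra, the only result quoted is the matrix bounded differences inequality.
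\end{abstract}

\section{Introduction}
Principal components analysis (PCA) finds a low-dimensional subspace that fits a set of vectors. A few large corrupted entries can ruin the fit. Robust PCA (RPCA) deals with this by writing the data matrix as a low-rank matrix plus a sparse matrix \cite{rpca,rpca2}. In its online version, the columns arrive one by one, the subspace changes slowly, and each column must be separated on arrival. The standard example is a video with a slowly changing background and a few moving objects.

\subsection{Problem Definition}
The observations are
\[
m_t=\ell_t+x_t+w_t\in\mathbb{R}^n,\qquad t=1,\dots,t_{\max}.
\]
Here $\ell_t$ is the true data, generated from a subspace $\range(P_t)$. The outlier $x_t$ is sparse with support $\T_t$, and $w_t$ is small noise. There are no outliers for $t\le t_\train$. At each later time, the task is to estimate $\T_t$, $x_t$, $\ell_t$ and $\range(P_t)$ from the observations so far.

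\subsection{Related Work}
Qiu, Vaswani, Lois and Hogben \cite{qvlh} analyzed Recursive Projected Compressive Sensing (ReProCS), with its projection-PCA and cluster PCA (cPCA) steps, under an assumption on intermediate estimates. Lois and Vaswani \cite{lv} obtained a guarantee without that assumption, for independent $\ell_t$'s and with no deletion of old directions. Zhan, Lois and Vaswani \cite[Theorem 2.13]{zlv} covered autoregressive data, automatic cluster estimation and deletion. This is the theorem that we reprove. Its original proof expands each perturbation term into sums over past innovations, bounds these sums in seven lemmas by the matrix Azuma inequality, and treats addition and deletion separately.

The closest later work is on PCA in data-dependent noise. Vaswani and Guo \cite{vg} studied a version of cPCA by itself, for independent data. Vaswani and Narayanamurthy \cite{vn} showed that, for sparse noise, a bound on the fraction of corrupted entries in each row is enough. Building on this, Narayanamurthy and Vaswani gave shorter proofs for two newer algorithms, simple-ReProCS \cite{nv1} and NORST \cite{nv2}. These algorithms need far fewer samples than ReProCS-cPCA, but their guarantees do not contain the theorem of \cite{zlv}. They assume independent subspace coefficients. Also, for the versions that keep the estimated dimension bounded, the allowed outlier fraction per row is of order $1/f^2$, where $f$ is the condition number. In \cite{zlv} it is a numerical constant. We know of no other proof of that theorem.

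\subsection{Contributions}
Our contribution is a simpler proof. It needs no martingale decomposition of the autoregressive process, no chain of conditioning events, and no separate perturbation analysis for deletion. No lemma from the ReProCS literature is assumed. A few hypotheses of \cite{zlv} turn out to be unnecessary; see Sec.~\ref{discussion}.

\subsection{Notation}
Time intervals contain only integers. A prime denotes transpose, $\dag$ the pseudo-inverse, and $\|\cdot\|$ the Euclidean or spectral norm. The eigenvalues of a symmetric matrix are $\lambda_1\ge\lambda_2\ge\cdots$. The matrix $I_\T$ holds the columns of the identity indexed by $\T$, and $v_\T:=I_\T'v$. A \emph{basis matrix} has orthonormal columns; it may be the empty matrix $[.]$. For basis matrices, and with $s$ the bound on the support size, put
\[
\dif(\Phat,P):=\|(I-\Phat\Phat')P\|,\qquad \kappa(P):=\max_{|\T|\le 2s}\|I_\T'P\|.
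\]
The $u$-th \emph{block} is $\J_u:=[(u-1)\alpha+1,u\alpha]$. The integers $\alpha$ and $K$ are algorithm parameters.

\subsection{Paper organization}
Sec.~\ref{models} states the models and the theorem, and Sec.~\ref{algo} states the algorithm. Sec.~\ref{outline} outlines the proof. Sec.~\ref{proof} derives the theorem from three key lemmas, which are proved in Sec.~\ref{keyproofs}. The appendices contain standard facts and the proof of the sparse recovery lemma.

\section{Data models and main result}\label{models}
Each model below is implied by its counterpart in \cite{zlv}. We check this in Sec.~\ref{discussion}. Bounds on random quantities are assumed to hold almost surely.

\subsection{Model on the outlier support set, $\T_t$}
\begin{sigmodel}\label{supp}
For all $t$, $|\T_t|\le s$. In any block, any given index belongs to $\T_t$ for at most $2\cdot10^{-4}\alpha$ values of $t$.
\end{sigmodel}

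\subsection{Model on $\ell_t$}
\begin{sigmodel}\label{ell}
Let $1=t_0\le t_\train<t_1<\dots<t_J<t_{J+1}=t_{\max}+1$.
\begin{enumerate}
\item We have $\ell_0=0$ and $\ell_t=b\ell_{t-1}+\nu_t$ with $|b|\le0.1$. The innovation $\nu_t$ has mean zero, norm at most $\sqrt r\gamma$, and covariance $\Sigma_t=P_t\Lambda_tP_t'$. The matrix $\Lambda_t$ is diagonal and $\|\Lambda_t\|\le\lambda^+$.
\item On $[t_j,t_{j+1})$, $P_t$ equals a basis matrix $P_{(j)}$ with $r_j\le r$ columns. For $j\ge1$, $r_{j,\new}$ of these columns form a matrix $P_{(j),\new}$ orthogonal to $P_{(j-1)}$, and the others lie in $\range(P_{(j-1)})$. Here $1\le r_{j,\new}\le r_\new\le r_0$ and $r+r_\new<n$.
\item The number $\lambda^-:=\lambda_{\min}\big(\frac1{t_\train}\sum_{t\le t_\train}\Lambda_t\big)$ is positive.
\item For $j\ge1$ we have $t_{j+1}-t_j>d\ge(K+2)\alpha$ and, for $t\in[t_j,t_j+d]$,
\[
\lambda^-I\preceq P_{(j),\new}'\Sigma_tP_{(j),\new}\preceq3\lambda^-I,\qquad \|P_{(j),\new}'\nu_t\|_\infty\le\gamma_\new.
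\]
\end{enumerate}
\end{sigmodel}

\subsection{Denseness}
\begin{sigmodel}\label{dense}
For all $j$, $\kappa(P_{(j)})\le0.3$ and $\kappa(P_{(j),\new})\le0.02$.
\end{sigmodel}

\subsection{Assumption on the unstructured noise $w_t$}
\begin{sigmodel}\label{noise}
Each $w_t$ has mean zero and norm at most $\epsilon_w$. The support sequence $\{\T_t\}_t$, taken as one random variable, and all the individual $w_t$'s and $\nu_t$'s are mutually independent.
\end{sigmodel}

\subsection{Eigenvalues' clustering assumption and main result}
To \emph{cluster} a decreasing list of positive numbers \emph{with ratio $g$}, group the first number with all those that are at least $1/g$ times as large. Then remove this group and repeat. Each cluster is recorded as a set of positions in the list.

\begin{sigmodel}\label{clust}
For $j\ge1$ we have $t_{j+1}-t_j>K\alpha+d_2$, where $d_2\ge(\vartheta+3)\alpha$ and $\vartheta\le6$. On $[t_j+K\alpha+1,t_j+K\alpha+d_2]$, the matrix $\Lambda_t$ is constant and $\Lambda_t\succeq\lambda^-I$. Clustering its eigenvalues with ratio $3$ gives $\mathcal{G}_{j,1},\dots,\mathcal{G}_{j,\vartheta_j}$ with $\vartheta_j\le\vartheta$. Every eigenvalue in cluster $k+1$ is at most $0.2$ times every eigenvalue in cluster $k$.
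\end{sigmodel}

\begin{theorem}[cf. {\cite[Theorem 2.13]{zlv}}]\label{main}
Consider Algorithm \ref{alg}. Let
\[
0<\zeta\le\min\left\{\frac{10^{-4}}{(r+r_\new)^2},\ \frac{0.003\lambda^-}{(r+r_\new)^2\lambda^+},\ \frac{1}{(r+r_\new)^3\gamma^2},\ \frac{0.05\lambda^-}{(r+r_\new)^3\gamma^2}\right\},
\qquad N_0:=10^8\left(\frac{r\gamma^2}{r_\new\zeta\lambda^-}\right)^2.
\]
Suppose that
\begin{enumerate}
\item $t_\train\ge N_0(11\log n+\log8)$ and $\alpha\ge N_0(11\log n+\log(88J))$;
\item $\xi=\epsilon_w+(2\sqrt\zeta+\sqrt{r_\new}\gamma_\new)/0.9$, \ $\omega=7\xi$, \ $K=\lceil\log(0.85r_\new\zeta)/\log0.2\rceil$, and $\hat g^+=3.26$;
\item Models \ref{supp}--\ref{clust} hold, $\epsilon_w^2\le0.03\zeta\lambda^-$, and every nonzero entry of every $x_t$ has magnitude at least $14\xi$.
\end{enumerate}
Then, with probability at least $1-n^{-10}$, the following hold for all $t>t_\train$ and all $j,k$:
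\begin{enumerate}
\item $\hat\T_t=\T_t$;
\item $\|\hat x_t-x_t\|\le1.34(2\sqrt\zeta+\sqrt{r_\new}\gamma_\new+\epsilon_w)$ and $\|\hat\ell_t-\ell_t\|\le\|\hat x_t-x_t\|+\epsilon_w$;
\item $\dif(\Phat_t,P_t)\le10^{-2}\sqrt\zeta$ if $t\in[t_j+d,t_{j+1})$;
\item $t_j\le\that_j\le t_j+2\alpha$;
\item $\hat r_{j,\new,k}=r_{j,\new}$;
\item $\hat{\mathcal{G}}_{j,k}=\mathcal{G}_{j,k}$. In particular $r_j$, and hence the number $r_{j-1}+r_{j,\new}-r_j$ of deleted directions, is found correctly.
\end{enumerate}
\end{theorem}

\subsection{Discussion}\label{discussion}
{\bf Comparison with the original statement.} Theorem 2.13 of \cite{zlv} has the same six conclusions, with probability $1-3n^{-10}$. Its hypotheses imply ours. The differences are as follows.

\emph{Supports.} In \cite{zlv}, $\T_t$ runs through sets $\T^{[1]},\T^{[2]},\dots$ of size at most $s$, each held for fewer than $\beta$ instants. They satisfy $\T^{[k]}\cap\T^{[k+\rho]}=\emptyset$, with $\rho^2\beta\le10^{-4}\alpha$. The sets of departing indices, $\T^{[k]}\setminus\T^{[k+1]}$ and $\T^{[i]}\setminus\T^{[i+1]}$, are disjoint for $k<i\le k+\alpha$. Now a block meets at most $\alpha$ consecutive sets, and a given index departs from at most one of them. So those that contain the index form at most two runs, each of at most $\rho$ sets. The index therefore occurs at most $2\rho\beta\le2\cdot10^{-4}\alpha$ times in the block.

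\emph{Denseness.} In \cite{zlv}, the squared row norms of $P_{(j)}$ and $P_{(j),\new}$ are at most $0.09/(2s)$ and $0.0004/(2s)$. Summing over $2s$ rows gives Model \ref{dense}.

\emph{Innovations and clusters.} In \cite{zlv}, $\|\nu_t\|\le\gamma$ and $|\mathcal{G}_{j,k}|\ge0.15(r+r_\new)$. The second bound forces $\vartheta\le6$.

\emph{Sample sizes.} In place of our $10^8$, the bound on $t_\train$ in \cite{zlv} has $128\cdot10^6/0.9^2>1.5\cdot10^8$. The bound on $\alpha_{\mathrm{del}}$ has $32\cdot1.2^4\cdot0.99^2\cdot10^6/0.9^6>1.2\cdot10^8$, and it has $52\vartheta+36\ge88$ inside the logarithm. The further requirement $\alpha\ge\alpha_{\mathrm{add}}$ is not needed here.

{\bf Conventions and scope.} As is implicit in \cite{zlv}, every change adds at least one direction, and the bound on $b$ is a bound on its magnitude. The spacing conditions for $j=J$ only ensure that the last update is completed. If the data end sooner, the proof applies to the steps carried out. We do not treat the variant without cPCA or the corollaries in \cite{zlv}.

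\section{Automatic ReProCS-cPCA}\label{algo}
Algorithm \ref{alg} is the algorithm of \cite[Sec.~III]{zlv}. Eigenvectors of a matrix $\Psi S\Psi$ are taken in $\range(\Psi)$, with a fixed rule for ties. We set $\hat\ell_t:=m_t$ for $t\le t_\train$, in case the first block overlaps the training period. When $\vartheta_j<\vartheta$, the analysis in \cite{zlv} pads step 2d with empty clusters. This only delays the end of the cycle, and our proof covers it unchanged.

\begin{algorithm}[ht]
\caption{Automatic ReProCS-cPCA \cite{zlv}}\label{alg}
Let $\Phat_*$ hold the top $r_0$ eigenvectors of $\frac1{t_\train}\sum_{t\le t_\train}m_tm_t'$, and let $\hat\lambda$ be the $r_0$-th eigenvalue. Set $\Phat_\new\leftarrow[.]$ and $j\leftarrow0$. Write $\Psi_*:=I-\Phat_*\Phat_*'$, and let $\Phat_t$ be the value of $[\Phat_*\ \Phat_\new]$ at the end of time $t$. For each $t>t_\train$:
\begin{enumerate}
\item {\bf Sparse recovery.} Put $\Phi_t:=I-\Phat_{t-1}\Phat_{t-1}'$. Let $\hat x_{\mathrm{cs}}$ minimize $\|x\|_1$ subject to $\|\Phi_t(m_t-x)\|\le\xi$. Set
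\[
\hat\T_t:=\{i:|(\hat x_{\mathrm{cs}})_i|>\omega\},\qquad \hat x_t:=I_{\hat\T_t}(\Phi_tI_{\hat\T_t})^\dag\Phi_tm_t,\qquad \hat\ell_t:=m_t-\hat x_t.
\]
\item {\bf Subspace update.} If $t=u\alpha$, form $S:=\frac1\alpha\sum_{\tau\in\J_u}\hat\ell_\tau\hat\ell_\tau'$ and take the next step of this cycle.
\begin{enumerate}
\item \emph{Detection} (repeated until it succeeds). If $\lambda_1(\Psi_*S\Psi_*)\ge\hat\lambda/2$, set $j\leftarrow j+1$ and $\that_j:=t$.
\item \emph{Projection-PCA} (steps $k=1,\dots,K$). Replace $\Phat_\new$ by the eigenvectors of $\Psi_*S\Psi_*$ with eigenvalue above $\hat\lambda/2$. Their number is $\hat r_{j,\new,k}$.
\item \emph{Cluster estimation} (one step). Discard the eigenvalues of $S$ below $\hat\lambda/4$. Cluster the rest with ratio $\hat g^+$ to get $\hat{\mathcal{G}}_{j,1},\hat{\mathcal{G}}_{j,2},\dots$.
\item \emph{Cluster PCA} (one step per cluster). At step $k$, put $\Psi:=I-\sum_{i<k}\hat G_i\hat G_i'$, and let $\hat G_k$ hold the top $|\hat{\mathcal{G}}_{j,k}|$ eigenvectors of $\Psi S\Psi$. After the last cluster, set $\Phat_*\leftarrow[\hat G_1\ \hat G_2\ \cdots]$ and $\Phat_\new\leftarrow[.]$, and return to detection.
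\end{enumerate}
\end{enumerate}
\end{algorithm}

\section{Proof Outline for Theorem \ref{main}}\label{outline}
When the support is found correctly, $\hat\ell_t=(I-M_t)(\ell_t+w_t)$, where $M_t$ depends only on $\T_t$ and $\Phi_t$. We define an \emph{idealized run} that always uses this formula. The proof then has three parts.
\begin{enumerate}
\item In the idealized run, the $M_t$'s of a block are fixed once the supports and the past are given. The effect of one innovation decays geometrically, so it moves $S$ by $O(1/\alpha)$. Hence $S$ is close to its conditional mean (Lemma \ref{conc}).
\item The bias of this mean is small, because each index is rarely corrupted (Lemma \ref{bias}). It follows that a PCA step divides the error bound by five, provided that the directions sought have comparable variances and all larger ones have been projected out (Lemma \ref{pca}). Projection-PCA and cluster PCA are both steps of this kind.
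\item The estimates of the idealized run are always good enough for exact support recovery. So the actual run never departs from it.
\end{enumerate}

\subsection{Novelty in proof techniques}
The formula for $\hat\ell_t$ and the denseness bounds on $\Phat_t$ come from \cite{qvlh}. The Cauchy--Schwarz bound on the bias follows \cite{lv,zlv}, in the row-fraction form of \cite{vn,nv1}. The idea of isolating a lemma on PCA with partial subspace knowledge is from \cite{nv1}. Our version of that lemma ends with the residual argument of Davis and Kahan \cite{dk}. The sparse recovery lemma uses the sorting argument of Cand\`es, Romberg and Tao \cite{crt}, and comparison with an oracle is a standard device.

The savings come from three choices. We concentrate the whole matrix $S$ before expanding anything. We do so in the idealized run, where the bound holds whether or not earlier steps succeeded. And we state the PCA lemma so that it covers every subspace computation in the algorithm.

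\section{Proof of Theorem \ref{main}}\label{proof}
The hypotheses of the theorem are in force from now on.

\subsection{Definitions}
Put
\[
\lambda:=\lambda^-,\qquad \gbar:=\sqrt r\gamma,\qquad \eta:=(r+r_\new)\zeta,\qquad y_t:=\ell_t+w_t,\qquad u_j:=\lceil t_j/\alpha\rceil,\qquad \theta_k:=\max(5^{-k},\eta/5).
\]

\begin{definition}
The \emph{idealized run} is Algorithm \ref{alg} with $\hat\ell_t$ replaced by $z_t:=(I-M_t)y_t$, where
\[
M_t:=\begin{cases}I_{\T_t}(\Phi_tI_{\T_t})^\dag\Phi_t&\text{if }\kappa(\Phat_{t-1})\le0.4,\\0&\text{otherwise.}\end{cases}
\]
For $t\le t_\train$, put $\Phi_t:=0$ and $M_t:=0$, so that $z_t=m_t$.
\end{definition}

All algorithm quantities refer to the idealized run unless stated otherwise. This run is a function of the $y_t$'s and $\T_t$'s alone. It does not involve the outlier values, which may depend on the data in any way.

\begin{definition}
A \emph{window} $\J$ is either $[1,t_\train]$ or a block lying after $t_\train$. On a window, $\Phi_t$ is a constant matrix $\Phi$. With $\avg$ denoting the average over $t\in\J$, put
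\[
S:=\avg z_tz_t',\qquad C_t:=\sum_{\tau\in\J,\ \tau\le t}b^{2(t-\tau)}\Sigma_\tau,\qquad C:=\avg C_t.
\]
A \emph{level} is a number $\theta$ with $\eta/5\le\theta\le1/5$. The window is \emph{$\theta$-good} if
\[
\|S-\avg\,(I-M_t)C_t(I-M_t)'\|\le0.12\,\theta\lambda.
\]
\end{definition}

Collecting the coefficient of each $\Sigma_t$ shows that
\begin{equation}\label{C}
C=\avg c_t\Sigma_t\quad\text{with }1\le c_t\le1/0.99.
\end{equation}

\begin{definition}
Let $\mathcal{E}$ be the event that the training window is $(\eta/5)$-good and that $\J_{u_j+k}$ is $\theta_k$-good for all $j\in[1,J]$ and $k\in[1,K+8]$.
\end{definition}

\subsection{Basic Lemmas}
The bounds on $\zeta$, together with $1\le r_\new\le r$, give
\begin{equation}\label{eta}
2r_\new\zeta\le\eta\le10^{-2}\sqrt\zeta\le10^{-4},\qquad \eta^2\lambda^+\le0.003\zeta\lambda,\qquad \eta^2\gbar^2\le\zeta\min(1,0.05\lambda).
\end{equation}
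Hence every level $\theta$ satisfies
\begin{equation}\label{level}
\zeta\le2.5\,\theta,\qquad \eta^2\lambda^+/0.99\le0.01\,\theta\lambda.
\end{equation}
The choice of $K$ gives
\begin{equation}\label{K}
0.17r_\new\zeta<5^{-K}\le0.85r_\new\zeta,\qquad\text{so}\qquad \theta_K\le\eta/2\quad\text{and}\quad\theta_k=\eta/5\ \text{ for }k>K.
\end{equation}
Since $\lambda\le\gbar^2$, $\zeta\le10^{-4}/4$ and $r_\new^2\zeta\le1$, we have $\epsilon_w\le0.001\gbar$ and $N_0\ge10^8\gbar^2/(\zeta\lambda)$. In particular, $|b|^\alpha\le1/\alpha\le\eta$. Splitting the sum $\ell_t=\sum_{\tau=1}^tb^{t-\tau}\nu_\tau$ at $t-\alpha$ now shows that, for any orthogonal projector $\Psi$,
\begin{equation}\label{path}
\|\Psi y_t\|\le\epsilon_w+\frac1{0.9}\Big(\eta\gbar+\max_{\max(0,t-\alpha)<\tau\le t}\|\Psi\nu_\tau\|\Big).
\end{equation}

\begin{lem}[Sparse recovery]\label{cs}
We always have $\|M_t\|\le1.1$ and $\|I-M_t\|\le1.1$. If $t>t_\train$, $\kappa(\Phat_{t-1})\le0.4$ and $\|\Phi_ty_t\|\le\xi$, then step 1 of Algorithm \ref{alg}, run with this $\Phi_t$, returns $\hat\T_t=\T_t$ and $\hat x_t=x_t+M_ty_t$.
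\end{lem}
The proof is in Appendix \ref{csproof}.

\subsection{Main lemmas and proof of Theorem \ref{main}}
\begin{lem}\label{prob}
$\Pr(\mathcal{E})\ge1-n^{-10}$.
\end{lem}

\begin{lem}[The idealized run tracks the subspace]\label{track}
Put $t_0^*:=t_\train$, $t_j^*:=\that_j+K\alpha$ for $j\in[1,J]$, and $t_{J+1}^*:=t_{J+1}$. On $\mathcal{E}$, the idealized run satisfies conclusions 4--6 of the theorem. Moreover, for $j\in[0,J]$ and $t\in[t_j^*,t_{j+1}^*)$,
\[
\dif(\Phat_t,P_{(j)})\le\eta\qquad\text{and}\qquad\kappa(\Phat_t)\le0.4.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\mathcal{E}$. By Lemma \ref{track}, $t_j+\alpha\le t_j^*\le t_j+d$ for $j\in[1,J]$. Let $t\in(t_j^*,t_{j+1}^*]$ with $j\ge0$. Then $\|\Phi_tP_{(j)}\|\le\eta$, and every $\tau$ in \eqref{path} lies in $[t_j,t_{j+1}+d]$. For such $\tau$, the part of $\nu_\tau$ orthogonal to $P_{(j)}$ has norm at most $\sqrt{r_\new}\gamma_\new$. So, by \eqref{path} and \eqref{eta},
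\[
\|\Phi_ty_t\|\le\epsilon_w+(2\eta\gbar+\sqrt{r_\new}\gamma_\new)/0.9\le\xi.
\]
Thus Lemma \ref{cs} applies at every $t>t_\train$.

The actual and idealized runs start in the same state. If they agree through time $t-1$, the actual run finds $\hat\T_t=\T_t$ and $\hat\ell_t=m_t-x_t-M_ty_t=z_t$, so they agree through time $t$. Hence they always agree. This proves conclusion 1, and it transfers conclusions 4--6 to the actual run.

Conclusion 2 follows from $\|M_ty_t\|=\|M_t\Phi_ty_t\|\le1.1\xi$, from $1.1/0.9<1.34$, and from $\hat\ell_t-\ell_t=w_t-(\hat x_t-x_t)$. Any $t$ in conclusion 3 lies in $[t_j^*,t_{j+1}^*)$, so that conclusion follows from Lemma \ref{track} and $\eta\le10^{-2}\sqrt\zeta$. Lemma \ref{prob} gives the probability.
\end{proof}

\subsection{Key lemmas needed for proving the main lemmas}
In these lemmas, $\theta$ is any level. Only the first one involves probability.

\begin{lem}[Concentration]\label{conc}
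A window of length $N\ge N_0L$, with $L\ge1$, fails to be $\theta$-good with probability at most
\[
2n\exp\left(-L\Big(\frac{10\theta}{r_\new\zeta}\Big)^2\right).
\]
\end{lem}

\begin{lem}[Bias]\label{bias}
If $\J$ is $\theta$-good and $\Psi$ is an orthogonal projector, then
\[
\|\Psi(S-C)\Psi\|\le0.12\,\theta\lambda+0.032\,q,\qquad\text{where }q:=\max_{t\in\J}\max\big(\|\Phi\Sigma_t\Psi\|,\|\Phi\Sigma_t\Phi\|\big).
\]
\end{lem}

In the next lemma, $F$ holds the directions already estimated and $G$ holds those being sought.

\begin{lem}[One PCA step]\label{pca}
Let $\J$ be $\theta$-good and let $\sigma\ge\lambda$. Let $[F\ G]$ be a basis matrix in which $G$ has $p\ge1$ columns, and let $\hat F$ be a basis matrix of the same size as $F$. Put $\Pi:=I-FF'$ and $\Psi:=I-\hat F\hat F'$. Suppose that, for all $t\in\J$,
\begin{enumerate}
\item[(i)] $\Sigma_t$ commutes with $FF'$ and $GG'$, \ $\avg G'\Sigma_tG\succeq\sigma I$, \ and $\|\Sigma_t(\Pi-GG')\|\le0.2\sigma$;
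\item[(ii)] $\|\Psi F\|\le\eta$ and $\|\Phi F\|\le\eta$;
\item[(iii)] $\|\Phi\Sigma_t\Pi\|\le15\,\theta\sigma$.
\end{enumerate}
Then $A:=\Psi S\Psi$ has $\lambda_p(A)\ge0.8\sigma$ and $\lambda_{p+1}(A)\le\sigma/3$. Its top $p$ eigenvectors $\hat G$ satisfy $\dif([\hat F\ \hat G],G)\le\theta$.
\end{lem}

\subsection{Proofs of the main lemmas}
\begin{proof}[Proof of Lemma \ref{prob}]
The square in Lemma \ref{conc} is at least $1$ for every level. For $\theta=\theta_k$ with $k\le K$, it is at least $25^{K-k}\ge K-k+1$, by \eqref{K}. Take $L=11\log n+\log(88J)$. For each $j$, the failure probabilities of the $K+8$ blocks sum to at most
\[
2n\Big(\sum_{i\ge1}e^{-iL}+8e^{-L}\Big)\le20ne^{-L}\le\frac{n^{-10}}{4J}.
\]
Taking $L=11\log n+\log8$ shows that the training window fails with probability at most $n^{-10}/4$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{track}]
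We prove the following by induction on $j$.
\begin{quote}
$(\mathrm{H}_j)$ \ Before time $t_{j+1}$, the run enters the detection phase having declared exactly $j$ changes. At that point $\Phat_*$ has $r_j$ columns and $\dif(\Phat_*,P_{(j)})\le\eta/2$.
\end{quote}

{\bf Initialization.} Apply Lemma \ref{pca} to the training window with $F=[.]$, $G=P_{(0)}$, $\sigma=\lambda$ and $\theta=\eta/5$. Condition (i) holds by the definition of $\lambda$. Conditions (ii) and (iii) are trivial, as $F$ is empty and $\Phi=0$. This gives $(\mathrm{H}_0)$. Also $\|S-C\|\le0.001\lambda$, so \eqref{C} and Weyl's inequality give $0.99\lambda\le\hat\lambda\le1.02\lambda$. In particular,
\begin{equation}\label{thresh}
\lambda/3<\hat\lambda/2<0.8\lambda.
\end{equation}

{\bf No false detection.} Assume $(\mathrm{H}_{j-1})$, and consider a block of that detection phase which ends before $t_j$. If $j>1$, this phase began after $t_{j-1}+\alpha$. So, for $t$ in the block, every $\nu_\tau$ in \eqref{path} lies in $\range(P_{(j-1)})$. By \eqref{eta},
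\[
\|\Psi_*y_t\|\le\epsilon_w+2\eta\gbar/0.9\le\sqrt{\zeta\lambda}.
\]
Since $M_t=M_t\Psi_*$, we get $\|\Psi_*z_t\|\le2.1\sqrt{\zeta\lambda}$. Hence $\lambda_1(\Psi_*S\Psi_*)\le4.41\zeta\lambda<\hat\lambda/2$, and no change is declared. This argument also applies for $j=J+1$.

{\bf Detection and projection-PCA.} Take $F=P_{(j-1)}$, $\hat F=\Phat_*$, $G=P_{(j),\new}$ and $\sigma=\lambda$. Consider a detection or projection-PCA block inside $[t_j,t_j+d]$. Each column of $P_{(j)}$ is a column of $G$ or lies in $\range(F)$, and $\Lambda_t$ is diagonal. So (i) holds, with $\Sigma_t(\Pi-GG')=0$. Condition (ii) holds because $\|\Phi F\|\le\|\Psi_*F\|\le\eta/2$. Also $\|\Phi\Sigma_t\Pi\|\le3\lambda\|\Phi G\|$, so (iii) holds whenever $\|\Phi G\|\le5\theta$.

If no change is declared at the end of $\J_{u_j}$, apply Lemma \ref{pca} to $\J_{u_j+1}$ with $\theta=\theta_1=1/5$. By \eqref{thresh}, the change is declared there. Thus $\that_j\in\{u_j\alpha,(u_j+1)\alpha\}$, which gives conclusion 4.

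Projection-PCA step $k$ therefore uses $\J_{u_j+k}$ or $\J_{u_j+k+1}$. Both are $\theta_k$-good and lie in $[t_j,t_j+d]$. Suppose that $\|\Phi G\|\le\theta_{k-1}$ on this block, as is trivial for $k=1$. Since $\theta_{k-1}\le5\theta_k$, Lemma \ref{pca} applies with $\theta=\theta_k$. By \eqref{thresh}, exactly $r_{j,\new}$ eigenvectors are kept, and so
\begin{equation}\label{decay}
\dif([\Phat_*\ \Phat_\new],P_{(j),\new})\le\theta_k\quad\text{after step }k.
\end{equation}
This is the bound on $\|\Phi G\|$ needed at step $k+1$, so conclusion 5 follows. Moreover $\range(P_{(j)})\subseteq\range([F\ G])$. Hence, from time $t_j^*$ until $\Phat_*$ is replaced,
\begin{equation}\label{added}
\dif(\Phat_t,P_{(j)})\le\eta/2+\theta_K\le\eta.
\end{equation}

{\bf Cluster estimation.} The next $\vartheta+1$ blocks have indices in $[u_j+K+1,u_j+K+8]$, so they are $(\eta/5)$-good. They lie in the interval of Model \ref{clust}, and so they end before $t_{j+1}$. On them, $\Sigma_t$ is a fixed matrix $\Sigma$, and $C=c\Sigma$ with $c\ge1$ by \eqref{C}. Also $\|\Phi P_{(j)}\|\le\eta$ by \eqref{added}. On the first of these blocks, Lemma \ref{bias} with $\Psi=I$ and \eqref{eta} give
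\[
\|S-c\Sigma\|\le0.024\eta\lambda+0.032\eta\lambda^+\le0.01\lambda.
\]
So the top $r_j$ eigenvalues of $S$ are within $1\%$ of those of $c\Sigma$, and the others are at most $0.01\lambda$. The cutoff $\hat\lambda/4$ keeps exactly the top $r_j$. The ratio of a larger to a smaller one is at most $3\cdot1.01/0.99<3.1$ within a true cluster. It is at least $5\cdot0.99/1.01>4.9$ across true clusters. Since $\hat g^+$ lies between these values, conclusion 6 holds.

{\bf Cluster PCA.} Let $G_k$ hold the columns of $P_{(j)}$ in cluster $k$. We claim that
\begin{equation}\label{cpca}
\dif([\hat G_1\cdots\hat G_k],G_k)\le\eta/5\qquad\text{for }k\in[1,\vartheta_j].
\end{equation}
Whenever this holds for the first $k$ clusters, Fact \ref{linalg} gives
\begin{equation}\label{sum}
\dif([\hat G_1\cdots\hat G_k],[G_1\cdots G_k])\le\sqrt6\,\eta/5<\eta/2.
\end{equation}
Assume \eqref{cpca} for the first $k-1$ clusters. Take $F=[G_1\cdots G_{k-1}]$, $\hat F=[\hat G_1\cdots\hat G_{k-1}]$, $G=G_k$ and $\theta=\eta/5$. Let $\sigma$ be the least eigenvalue of $\Sigma$ in cluster $k$. Then (i) follows from Model \ref{clust}, and (ii) follows from \eqref{sum} and \eqref{added}. For (iii),
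\[
\|\Phi\Sigma\Pi\|\le\|\Phi P_{(j)}\|\,\|\Sigma\Pi\|\le\eta\cdot3\sigma=15\,\theta\sigma.
\]
So Lemma \ref{pca} gives \eqref{cpca} for cluster $k$. With $k=\vartheta_j$, \eqref{sum} gives $(\mathrm{H}_j)$ and completes the induction.

{\bf The two bounds in the lemma.} The bound on $\dif(\Phat_t,P_{(j)})$ follows from \eqref{added} before $\Phat_*$ is replaced, and from $(\mathrm{H}_j)$ afterwards. For denseness we use Fact \ref{linalg}. By $(\mathrm{H}_0),\dots,(\mathrm{H}_J)$, we always have $\kappa(\Phat_*)\le0.3+\eta$. When $\Phat_\new$ is nonempty, it has the size of the current $G=P_{(j),\new}$. Since $G$ is orthogonal to $P_{(j-1)}$, we have $\|\Phat_*'G\|\le\dif(P_{(j-1)},\Phat_*)\le\eta$. With \eqref{decay}, this gives $\dif(\Phat_\new,G)\le0.2+\eta$, and so $\kappa(\Phat_\new)\le0.22+\eta$. Hence
\[
\kappa(\Phat_t)^2\le(0.3+\eta)^2+(0.22+\eta)^2<0.16.\qedhere
\]
\end{proof}

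\section{Proofs of the Key Lemmas}\label{keyproofs}

\begin{proof}[Proof of Lemma \ref{conc}]
Let $\J=[a+1,a+N]$. Condition on all the supports, and on $(\nu_\tau,w_\tau)$ for $\tau\le a$. This fixes $\ell_a$, $\Phi$, and every $M_t$ with $t\in\J$. By Model \ref{noise}, the $N$ pairs $(\nu_\tau,w_\tau)$ with $\tau\in\J$ stay independent and keep their distributions. Let $\E$ denote the conditional expectation. Then
\[
\E\,y_ty_t'=C_t+\E\,w_tw_t'+b^{2(t-a)}\ell_a\ell_a'.
\]
Since $\|\ell_a\|\le\gbar/0.9$, we have $\sum_{t>a}b^{2(t-a)}\|\ell_a\|^2\le\gbar^2$. Using $\|I-M_t\|\le1.1$ and \eqref{level},
\[
\|\E S-\avg\,(I-M_t)C_t(I-M_t)'\|\le1.21(\epsilon_w^2+\gbar^2/N)\le0.04\zeta\lambda\le0.1\,\theta\lambda.
\]

Put $\Gamma:=1.1(\gbar/0.9+\epsilon_w)$, so that $\|z_t\|\le\Gamma$. Replace one pair $(\nu_\tau,w_\tau)$ by any other possible value, and mark the resulting quantities with a tilde. For $t\ge\tau$, the vector $\ell_t$ moves by at most $2\gbar|b|^{t-\tau}$. Therefore $\sum_{t\in\J}\|z_t-\tilde z_t\|\le2\Gamma$, and
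\[
\|S-\tilde S\|\le\frac{2\Gamma}{N}\sum_{t\in\J}\|z_t-\tilde z_t\|\le\frac{4\Gamma^2}{N}\le\frac{6\gbar^2}{N},
\]
where the last step uses $\epsilon_w\le0.001\gbar$. By Theorem \ref{mcd}, the conditional probability that $\|S-\E S\|\ge0.02\,\theta\lambda$ is at most
\[
2n\exp\left(-\frac{N(0.02\,\theta\lambda)^2}{288\gbar^4}\right)\le2n\exp\left(-\frac{100L\theta^2}{(r_\new\zeta)^2}\right).
\]
This holds for all values of the conditioning variables, so it also holds unconditionally.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bias}]
Let $v\in\range(\Psi)$ be a unit vector, and put $g_t:=M_t'v$. The form of $M_t$ shows that $g_t=\Phi g_t$ and $\|g_t\|\le1.1\|v_{\T_t}\|$. By Model \ref{supp},
\[
\avg\|g_t\|^2\le1.21\cdot2\cdot10^{-4}\le0.0156^2,
\]
and so $\avg\|g_t\|\le0.0156$ by Cauchy--Schwarz. Both $\|\Phi C_t\Psi\|$ and $\|\Phi C_t\Phi\|$ are at most $q/0.99$. Hence
\[
\big|\avg\,(v-g_t)'C_t(v-g_t)-v'Cv\big|\le\frac{q}{0.99}\avg\big(2\|g_t\|+\|g_t\|^2\big)\le0.032\,q.
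\]
Since $\J$ is $\theta$-good, the average on the left is within $0.12\,\theta\lambda$ of $v'Sv$. Now maximize over $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pca}]
By (i), $\Sigma_t=FF'\Sigma_tFF'+\Sigma_t\Pi$. So (ii), (iii) and \eqref{level} bound the number $q$ of Lemma \ref{bias} by $\eta^2\lambda^++15\,\theta\sigma\le15.01\,\theta\sigma$.

By \eqref{C}, the matrix $C$ also commutes with $FF'$ and $GG'$. Put $B:=C\Pi$ and $D:=G'CG$. Then
\[
D\succeq\sigma I,\qquad BG=GD,\qquad \|B-GDG'\|\le0.2\sigma/0.99,\qquad \eta^2\|C\|\le0.01\,\theta\sigma.
\]
Since $C-B=FF'CFF'$, Lemma \ref{bias} and (ii) give
\begin{equation}\label{AB}
\|A-\Psi B\Psi\|\le(0.12+0.032\cdot15.01+0.01)\,\theta\sigma\le0.62\,\theta\sigma.
\end{equation}
The matrix $\Psi GDG'\Psi$ has rank at most $p$, and $\theta\le1/5$. So Weyl's inequality gives
\[
\lambda_{p+1}(A)\le(0.2/0.99+0.124)\sigma\le\sigma/3.
\]

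By Fact \ref{linalg}, $\|\Pi\hat F\|=\|\Psi F\|\le\eta$. Thus $\|\hat F'G\|\le\eta$, and $\|B(I-\Psi)G\|=\|C\Pi\hat F\hat F'G\|\le0.01\,\theta\sigma$. Combining this with \eqref{AB},
\begin{equation}\label{res}
AG=\Psi GD+E,\qquad\text{where }\|E\|\le0.63\,\theta\sigma.
\end{equation}
For every unit vector $v\in\mathbb{R}^p$, it follows that $\|AGv\|\ge(1-\eta)\sigma-0.126\sigma\ge0.8\sigma$. As $A\succeq0$, this proves $\lambda_p(A)\ge0.8\sigma$.

Finally, let $\Psi_+:=\Psi-\hat G\hat G'$. This orthogonal projector commutes with $A$, and it satisfies $\Psi_+\Psi=\Psi_+$ and $\|\Psi_+A\|=\lambda_{p+1}(A)$. Multiplying \eqref{res} by $\Psi_+$ gives $\Psi_+GD=(\Psi_+A)\Psi_+G-\Psi_+E$. Therefore
\[
\sigma\|\Psi_+G\|\le\frac\sigma3\|\Psi_+G\|+0.63\,\theta\sigma,
\]
and $\dif([\hat F\ \hat G],G)=\|\Psi_+G\|\le\theta$.
\end{proof}

\section{Conclusions}
We derived the correctness result of \cite{zlv} from one concentration estimate and one lemma on PCA steps, together with elementary bounds on the bias and on sparse recovery. Correlation over time costs only a geometric series, and the addition and deletion of directions are instances of the same step. We kept the block length of \cite{zlv}, which grows as $\zeta^{-2}$. Reaching the much shorter blocks of \cite{nv1,nv2} with autoregressive data would need a finer concentration estimate than Lemma \ref{conc}.

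\appendices
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\section{Preliminaries}
We use Weyl's inequality in the form $|\lambda_i(X)-\lambda_i(Y)|\le\|X-Y\|$, for symmetric $X$ and $Y$.

\begin{fact}\label{linalg}
Any two matrices with the same number of rows satisfy $\|[X\ Y]\|^2\le\|X\|^2+\|Y\|^2$. If $P$ and $\Phat$ are basis matrices of the same size, then $\dif(\Phat,P)=\dif(P,\Phat)$ and $\kappa(\Phat)\le\kappa(P)+\dif(\Phat,P)$.
\end{fact}
\begin{proof}
The first claim follows from $[X\ Y][X\ Y]'=XX'+YY'$. For the second, both squared distances equal one minus the square of the least singular value of the square matrix $\Phat'P$. For the third, write $I_\T'\Phat=I_\T'PP'\Phat+I_\T'(I-PP')\Phat$.
\end{proof}

\begin{theorem}[Matrix bounded differences {\cite[Corollary 7.5]{tropp}}]\label{mcd}
Let $H$ be a symmetric $n\times n$ matrix that is a function of $N$ independent random variables. Suppose that changing the value of any one variable changes $H$ by at most $c$ in spectral norm. Then, for all $\epsilon>0$,
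\[
\Pr(\|H-\E H\|\ge\epsilon)\le2n\exp\left(-\frac{\epsilon^2}{8Nc^2}\right).
\]
\end{theorem}
This is the cited corollary with every difference bound equal to $cI$, applied to $H$ and to $-H$.

\section{Proof of Lemma \ref{cs} (Sparse Recovery Lemma)}\label{csproof}
Drop the time subscripts. The norm bounds are trivial when $M=0$, so assume that $t>t_\train$ and $\kappa(\Phat)\le0.4$. Then $\|\Phi I_\T v\|^2\ge0.84\|v\|^2$ for all $v$. So $\Phi I_\T$ has full column rank, and $\|M\|\le0.84^{-1/2}<1.1$.

For any vector $y$, the vector $z=(I-M)y$ agrees with $y$ outside $\T$. The normal equations of least squares give $I_\T'\Phi z=0$, that is, $z_\T=I_\T'\Phat\Phat'z$. Hence $\|z\|^2\le\|y\|^2+0.16\|z\|^2$, which gives $\|I-M\|<1.1$.

Now let $m=x+y$ with $\|\Phi y\|\le\xi$, and put $h:=\hat x_{\mathrm{cs}}-x$. Since $x$ is feasible, we have $\|\Phi h\|\le2\xi$ and $\|x+h\|_1\le\|x\|_1$. The latter implies $\|h_{\T^c}\|_1\le\|h_\T\|_1\le\sqrt s\|h\|$. Sort $\T^c$ by decreasing $|h_i|$, and cut it into sets $U_1,U_2,\dots$ of size $s$, the last possibly smaller. Then $\|h_{U_{i+1}}\|\le\|h_{U_i}\|_1/\sqrt s$, so $\sum_{i\ge2}\|h_{U_i}\|\le\|h\|$. Consequently
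\[
\|\Phat'h\|\le0.4\Big(\|h_{\T\cup U_1}\|+\sum_{i\ge2}\|h_{U_i}\|\Big)\le0.8\|h\|.
\]
Thus $0.6\|h\|\le\|\Phi h\|\le2\xi$, and so $\|h\|_\infty<7\xi$. The nonzero entries of $x$ have magnitude at least $14\xi$, so thresholding at $7\xi$ returns exactly $\T$. Finally, $\hat x=M(x+y)=x+My$ by the full column rank of $\Phi I_\T$. \qed

\end{document}
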